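\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\scrH{\mathcal H}
\newcommand\E{\mathbf E}
\newcommand\bz{\mathbf z}
\newcommand\bZ{\mathbf Z}
\newcommand\bt{\mathbf t}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\begin{document}
\title{Groups of power series normalized by\\ an automorphism of a formal group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a one-dimensional formal group law of finite height over a field of characteristic $p$, and let $H$ be a group of invertible series that is normalized by a nontorsion automorphism of $G$. We prove that either $H$ consists of automorphisms, or $H$ is large in two senses: the ramification numbers of its elements form a set with bounded gaps, and its closure contains a nonabelian free group. The theorems of Lubin and Sarkis on centralizers and normalizers are special cases. It also follows that $\Aut(G)$ is the unique maximal $p$-adic Lie group of series containing any given nontorsion automorphism.
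\end{abstract}

\section*{Introduction}

Let $G$ be a one-dimensional formal group law of finite height $h$ over a field $k$ of characteristic $p>0$. Its automorphisms take up very little room in the group $k[[x]]^\circ$ of all invertible series. To measure this, attach to a series $g\ne x$ its \emph{level} $w(g)$, the lowest degree that occurs in $g(x)-x$. Every integer greater than $1$ is the level of some series, whereas the level of an automorphism is a power of $p$. We ask how large a group must become when a nontorsion automorphism is combined with a series that is not an automorphism.

Sarkis \cite{sarkis} showed that a series commuting with a nontorsion element of $\ZZ_p^*\subset\Aut(G)$ is an endomorphism. Lubin and Sarkis \cite{LS} extended this to every nontorsion automorphism, and proved that $\Aut(G)$ is self-normalizing in $k[[x]]^\circ$. Berger \cite{berger} and Berger and Rozensztajn \cite{BR1,BR2} have since treated perfectoid series that commute with the automorphisms of a Lubin--Tate group. In arbitrary dimension there is the rigidity theorem of Chai \cite{chai}: an irreducible formal subvariety of a $p$-divisible formal group, stable under a sufficiently nontrivial $p$-adic group of automorphisms, is a formal subgroup. Applied to graphs, this gives statements of the same kind. All these results start from a prescribed relation between the new series and the automorphisms. We know of none that starts only from the smallness of the group they generate.

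Our first main result, Theorem \ref{gaps}, does so. It says that if a subgroup $H$ of $k[[x]]^\circ$ is normalized by one nontorsion automorphism, and is not contained in $\Aut(G)$, then \emph{the set of levels of the elements of $H$ has bounded gaps}. Thus the number of levels below $N$ is either $O(\log N)$ or comparable to $N$, with nothing in between. There is no restriction on $p$, $h$, or $k$. The order of growth is of course the largest possible, and examples show that the gaps cannot be bounded independently of $H$. The centralizer and normalizer theorems for $k[[x]]^\circ$ follow at once. So does the fact that every $p$-adic Lie group of series containing a nontorsion automorphism lies in $\Aut(G)$. For finite $k$, the same holds for every closed subgroup of the Nottingham group of Hausdorff dimension zero.

The second main result, Theorem \ref{free}, says that under the same hypotheses \emph{the closure of $H$ contains a nonabelian free group}. Consequently the commutative law in the centralizer theorem may be replaced by any nontrivial group law. For instance, every virtually solvable group of series containing a nontorsion automorphism lies in $\Aut(G)$.

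Both proofs begin with an idea from \cite{chai}: a high $p$-power iterate of an automorphism is translation by a quantity that behaves almost like an independent variable. This supplies a few levels at each scale $p^{hn}$, and the main work is to fill the space between them. In the hardest case we do it by showing that the largest gap $\Delta(N)$ below $N$ is $o(N)$ and satisfies $\Delta(N)\le C\Delta(C\Delta(N))$.

\section{Notation, conventions, standard facts}\label{notation}

We write $v$ for the $x$-adic valuation, and give $k[[x]]$ the corresponding topology. Juxtaposition of series means ordinary multiplication. In the group $k[[x]]^\circ$ of series of valuation $1$, the $n$-th iterate of $g$ is $g^{\circ n}$, the inverse is $g^{-1}$, and
\[
[\eta,g]=\eta^{-1}\circ g^{-1}\circ\eta\circ g .
\]
The level $w(g)=v(g-x)$, which is one more than the usual ramification number, is invariant under conjugation. A series of level at least $2$ is \emph{wild}, and the wild series form the Nottingham group. For a subgroup $H$, we let $w(H)$ be the set of levels of its nonidentity elements. A set has \emph{bounded gaps} if, for some $d$, it meets every run of $d$ consecutive positive integers. The largest power of $p$ dividing a positive integer $s$ is $\pi(s)$.

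If $\eta_1=x+\eps_1$ and $\eta_2=x+\eps_2$ have level at least $s\ge2$, then
\begin{equation}\label{add}
\eta_1\circ\eta_2\equiv x+\eps_1+\eps_2\pmod{x^{2s-1}}.
\end{equation}
In particular $w(\eta^{\circ p})\ge 2w(\eta)-1$. Put $\rho(g)\eps=(\eps\circ g)/g'$, so that $\rho(g_1\circ g_2)=\rho(g_2)\rho(g_1)$. For $\eta=x+\eps$ of level at least $s\ge2$, Taylor's formula gives
\begin{equation}\label{comm}
g^{-1}\circ\eta\circ g\equiv x+\rho(g)\eps,\qquad
[\eta,g]\equiv x+\rho(g)\eps-\eps\pmod{x^{2s-1}}.
\end{equation}

Ordinary derivatives are written $f^{(j)}$. The Hasse derivatives $f^{[j]}$ are defined by $f(x+y)=\sum f^{[j]}y^j$, and $v(f^{[j]})\ge v(f)-j$. For $a$ a power of $p$, let $D_a$ be differentiation with respect to $x^a$ on $k[[x^a]]$. If $f\in k[[x^a]]$ and $g=x+\delta$ is wild, then $D_a(f\circ g)=(g')^a\,(D_af)\circ g$, and
\begin{equation}\label{taylor}
\begin{gathered}
f\circ g-f\equiv\delta^aD_af\pmod{\delta^{2a}},\\
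v(f\circ g-f)\ge v(f)+a(w(g)-1).
\end{gathered}
\end{equation}
For nonconstant $f$, let $a(f)$ be the largest power $a$ of $p$ with $f\in k[[x^a]]$. For this $a$ we have $D_af\ne0$, and hence
\begin{equation}\label{exact}
v(f\circ g-f)=a\,w(g)+v(D_af)\qquad\text{whenever } a\,w(g)>v(D_af).
\end{equation}
In particular, a wild series of infinite order fixes no nonconstant $f$. Since series of distinct valuations are linearly independent, we also have:

\begin{obs}\label{fd}\slshape
The valuation $v$ is bounded on the nonzero elements of any finite-dimensional $k$-subspace of $k[[x]]$.
\end{obs}

The following facts about formal groups may be found in \cite{fro} and \cite{haze}. The valuation of a nonzero endomorphism is a power of $p$. Since $v(f-_Gg)=v(f-g)$, so is the level of a nonidentity automorphism. Over an algebraically closed field, all formal groups of height $h$ are isomorphic, and $\E=\End(G)$ is the maximal order in a division algebra of dimension $h^2$ over $\QQ_p$.

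Our two theorems are unaffected by extension of $k$ and by change of coordinate. In proving them we therefore take $k$ algebraically closed, put $q=p^h$, and fix $G$ as follows. If $h=1$ it is $x+y+xy$. If $h>1$ it is the reduction of the law with logarithm $\sum_{m\ge0}p^{-m}x^{q^m}$, whose derivative is $1$ modulo $p$. In both cases $[p]_G(x)=x^q$, and
\[
G(x,y)\equiv x+\lambda y\pmod{y^2},\qquad
\lambda=\begin{cases}1+x&\text{if $h=1$,}\\ 1&\text{if $h>1$.}\end{cases}
\]
A wild automorphism $\gamma$ satisfies $\lambda\circ\gamma=\lambda\gamma'$. Thus $\gamma'=1$ if $h>1$, and in all cases
\begin{equation}\label{inv}
\rho(\gamma)(\lambda f)=\lambda\cdot(f\circ\gamma).
\end{equation}

The given nontorsion automorphism will be called $u$. After replacing it by an iterate, we may suppose that $u=\exp\alpha$ in $\E$, with $0\ne\alpha\in p^2\E$. Put $e=v(\alpha)$, so that $e\ge4$, and put $u_n=u^{\circ p^n}$. In $\E$, the element $u_n-1$ is a unit times $\alpha p^n$. Therefore
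\begin{equation}\label{un}
u_n=x+_Gy_n,\qquad y_n\in\E\cap k[[x^{q^n}]],\qquad v(y_n)=w(u_n)=eq^n .
\end{equation}

\section{Information from a single non-automorphism}

A series outside $\Aut(G)$ produces, at every scale $q^n$, a commutator whose leading part is a monomial times one fixed nonconstant series.

\begin{prop}\label{seed}\slshape
Let $\psi\in k[[x]]^\circ$ with $\psi\notin\Aut(G)$. There are integers $m\ge0$ and $b\ge2$, and a nonzero series $\theta\in xk[[x]]$, such that for every $n$ the commutator $\sigma_n=[\psi\circ u_n\circ\psi^{-1},u_m]$ satisfies
\[
\sigma_n\equiv x+\kappa_nx^{bq^n}\theta\pmod{x^{(b+1)q^n}}
\]
with $\kappa_n\in k^*$.
\end{prop}

Define $B(x,y)$ by
\[
\psi\bigl(\psi^{-1}(x)+_G\psi^{-1}(y)\bigr)=x+_Gy+_GB(x,y).
\]
Then $B\ne0$ and $B(x,0)=B(0,y)=0$. So $B\equiv y^jf(x)\pmod{y^{j+1}}$ for some $j\ge1$ and some nonzero $f\in xk[[x]]$. Choose $m$ with $q^m>j$. By (\ref{un}), the series $\eta=\psi\circ u_n\circ\psi^{-1}$ has the form $x+_G\eps$, where
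\[
\eps=z+_GB(x,z),\qquad z=\psi\circ y_n\circ\psi^{-1}\in k[[x^{q^n}]],\qquad v(z)=eq^n .
\]
Because $y_m$ is an endomorphism, the series $d=\eta\circ u_m-_Gu_m\circ\eta$ is equal to
\[
\eps\circ u_m-_G\eps-_Gy_m\circ\eps .
\]
Both $y_m\circ\eps$ and $z\circ u_m-z$ have valuation at least $eq^{m+n}$, the latter by (\ref{taylor}). They are thus divisible by $z^{j+1}$, and
\[
d\equiv z^j(f\circ u_m-f)\pmod{z^{j+1}}.
\]
Now $\sigma_n=(u_m\circ\eta)^{-1}\circ(u_m\circ\eta+_Gd)$ is congruent to $x+d\,\rho(u_m\circ\eta)\lambda$ modulo $d^2$. By (\ref{inv}), $\rho(u_m\circ\eta)\lambda=\rho(\eta)\lambda\equiv\lambda\pmod{x^{eq^n-1}}$. Finally, $z^j$ is congruent to its lowest monomial modulo $x^{(je+1)q^n}$. The proposition follows, with $b=je$ and $\theta=\lambda\cdot(f\circ u_m-f)$.

\medskip
For wild $g$ we have $g(x)^{bq^n}\equiv x^{bq^n}\pmod{x^{(b+1)q^n}}$. So if $g_1,\dots,g_r$ are wild and $n_1,\dots,n_r$ are integers, (\ref{add}) and (\ref{comm}) show that the composite of the series $g_i^{-1}\circ\sigma_n^{\circ n_i}\circ g_i$, in any order, is congruent to
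\begin{equation}\label{module}
x+\kappa_nx^{bq^n}\sum_in_i\rho(g_i)\theta\pmod{x^{(b+1)q^n}}.
\end{equation}
In particular, put $\sigma_{n,0}=\sigma_n$ and $\sigma_{n,i+1}=[\sigma_{n,i},u]$. By (\ref{inv}), and because $u$ fixes no nonconstant series, the series $(\rho(u)-1)^i\theta$ are all nonzero. Their valuations $c_i$ satisfy $0<c_0<c_1<\cdots$, and
\begin{equation}\label{levels}
w(\sigma_{n,i})=bq^n+c_i\qquad\text{whenever } q^n>c_i .
\end{equation}
These levels are not powers of $p$, so these series are not automorphisms.

\section{Groups that are normalized by an automorphism}

\begin{thm}\label{gaps}\slshape
Let $G$ be a one-dimensional formal group of finite height over a field $k$ of characteristic $p>0$. Let $H$ be a subgroup of $k[[x]]^\circ$ normalized by a nontorsion automorphism of $G$. Then either $H\subset\Aut(G)$, or $w(H)$ has bounded gaps.
\end{thm}

We first draw some consequences. The next lemma serves both for these and for the proof.

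\begin{lem}\label{cyclic}\slshape
Let $H_1$ be a subgroup of $k[[x]]^\circ$, and $H_0$ a normal subgroup with $H_1/H_0$ cyclic. If $s<t$ both belong to $w(H_1)\setminus w(H_0)$, then $t\ge2s-1$.
\end{lem}

Suppose that $t<2s-1$, and take $g_1,g_2\in H_1$ of levels $s$ and $t$. Since the quotient is cyclic, there are coprime integers $i,j$ with $g_1^{\circ i}\circ g_2^{\circ j}\in H_0$. By (\ref{add}), this element has level $s$ if $p$ does not divide $i$, and level $t$ otherwise. Either is a contradiction.

\begin{cor}\label{cor}\slshape
Under the hypotheses of Theorem \ref{gaps}, each of the following conditions implies that $H\subset\Aut(G)$:
\begin{enumerate}
\item[(a)] $H$ has a normal subgroup contained in $\Aut(G)$, with cyclic quotient;
\item[(b)] $H$ is a $p$-adic Lie group in the $x$-adic topology;
\item[(c)] $k$ is finite, and $H$ is a closed subgroup of the Nottingham group of Hausdorff dimension zero.
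\end{enumerate}
\end{cor}

In each case we check that the gaps of $w(H)$ are unbounded. For (a) this is Lemma \ref{cyclic}. For the others, write $H_{\ge s}$ for the subgroup of elements of level at least $s$. A $p$-adic Lie group has an open pro-$p$ subgroup of some finite rank $r$; see \cite{ddms}. So in case (b), $H_{\ge s}$ is topologically generated by $r$ elements for all large $s$. By (\ref{add}), the group $H_{\ge s}/H_{\ge 2s-1}$ is elementary abelian, and thus $w(H)$ has at most $r$ elements in $[s,2s-1)$. In case (c), the dimension, taken with respect to the filtration by levels, is the lower limit of $\log[H:H_{\ge s}]/(s\log|k|)$; see \cite{BS}. Every level below $s$ contributes a factor of at least $p$ to the index, so bounded gaps would make the dimension positive.

\medskip
If $\psi\in k[[x]]^\circ$ commutes with a nontorsion automorphism, then (a) applies to the group generated by $\psi$. If $\psi$ normalizes $\Aut(G)$, it applies to the group generated by $\psi$ and $\Aut(G)$. These are the centralizer and normalizer theorems of \cite{LS}. Since $\Aut(G)$ is itself a $p$-adic Lie group, (b) gives the maximality asserted in the abstract.

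Three examples mark the limits of the theorem. First, for $r\ge1$ the series $x+_Gf(x^{p^r})$ with $f(0)=0$ form a group, analogous to the index-subgroups of \cite{BK}. It is normalized by $\Aut(G)$, and its levels are the multiples of $p^r$. So no bound for the gaps depends only on $G$ and $u$.

Second, finite height is needed. If $c\in k^*$ is not a root of unity, then $cx$ is a nontorsion automorphism of the additive group. It normalizes the group of the series $x/(1+tx)$, $t\in k$, whose only level is $2$.

Third, every automorphism $\zeta$ of finite order $d$ commutes with some invertible series outside $\Aut(G)$; this is the case left open in \cite{LS}. Indeed, let $z$ be the product of the $d$ iterates of $\zeta$. Then $k((x))/k((z))$ is Galois, so $z'\ne0$. By Hensel's lemma, for large $n$ the equation $z\circ\psi=z+z^n$ has exactly one solution with $w(\psi)>v(z')$, and its level is $dn-v(z')$. Uniqueness forces $\zeta^{-1}\circ\psi\circ\zeta=\psi$, and for suitable $n$ the level is not a power of $p$.

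\medskip
We now begin the proof of Theorem \ref{gaps}, with $G$ and $u$ as in Section \ref{notation} and $H\not\subset\Aut(G)$. By Lemma \ref{cyclic}, it is enough to treat the group generated by $H$ and $u$. That group contains the wild non-automorphisms of (\ref{levels}), so we may then pass to its subgroup of wild series. Hence we assume from now on:
\begin{equation}
\text{$H$ consists of wild series, $u\in H$, and $H\not\subset\Aut(G)$.}\tag{$*$}
\end{equation}
We fix $\psi\in H$ outside $\Aut(G)$, and with it $b$, $\theta$, and the elements $\sigma_{n,i}\in H$. Height one can be settled immediately, by a decomposition familiar from the theory of $(\varphi,\Gamma)$-modules.

\begin{prop}\slshape
If $h=1$, then $w(H)$ has bounded gaps.
\end{prop}

Choose a power $Q$ of $p$ with $\theta/(1+x)\notin k[[x^Q]]$. Every series has a unique expression
\[
\eps=\sum_{i=0}^{Q-1}(1+x)^{i+1}\eps_i,\qquad\eps_i\in k[[x^Q]],
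\]
and $\min v(\eps_i)\le v(\eps)<\min v(\eps_i)+Q$ when $\eps\ne0$. Put $\nu(\eps)=\min_{i\ne0}v(\eps_i)$ and $K=\nu(\theta)$, which is finite. Choose $g=u_m$ of level $E\ge Q$. Then $g=(1+x)^{1+c}-1$, where $c$ is $E$ times a $p$-adic unit. By (\ref{inv}), the $i$-th component of $\rho(g)\eps-\eps$ is
\[
\bigl((1+x)^{ic}-1\bigr)(\eps_i\circ g)+(\eps_i\circ g-\eps_i).
\]
Put $d=EQ/2$. Since $E\ge4$, (\ref{taylor}) shows that the second term has valuation greater than $v(\eps_i)+d$ if $\eps_i\ne0$. So $\rho(g)-1$ raises $v(\eps_i)$ by exactly $E\pi(i)\le d$ for $i\ne0$, and raises $v(\eps_0)$ by more than $d$.

Suppose that $\eta=x+\eps\in H$, and that $\nu=\nu(\eps)$ is finite and satisfies
\[
2K+Q+d<\nu\le v(\eps_0)+K .
\]
Then $\nu-K\le w(\eta)<\nu+Q$. Write $[\eta,g]=x+\tilde\eps$. All components of the error in (\ref{comm}) have valuation greater than $2(\nu-K)-1-Q\ge\nu+d$. Therefore
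\[
\nu<\nu(\tilde\eps)\le\nu+d\le v(\tilde\eps_0)+K,
\]
and $[\eta,g]$ satisfies the same supposition as $\eta$. For large $n$ so does $\sigma_n$, for which $\nu=bq^n+K$ and $v(\eps_0)\ge bq^n$. The iterated commutators of $\sigma_n$ with $g$ thus have levels that tend to infinity by bounded steps. This proves the proposition.

\section{Groups containing a series of nonconstant derivative}

In this section and the next, $h>1$, so that $\lambda=1$ and $u_n'=1$. If $Y_n$ denotes the lowest monomial of $y_n$, then $u_n\equiv x+Y_n\pmod{x^{(e+1)q^n}}$.

\begin{prop}\label{nonconst}\slshape
If $g'\ne1$ for some $g\in H$, then $w(H)$ contains an infinite arithmetic progression.
\end{prop}

We look for an element $x+\delta$ such that taking commutators with it acts nearly as multiplication by $-\delta'$.

\begin{lem}\label{cone}\slshape
Suppose that $H$ contains nonidentity series $x+\delta_m$ such that $v(\delta_m)\to\infty$, $v(\delta_m')-v(\delta_m)$ is bounded, and $v(\delta_m'')-v(\delta_m)\to\infty$. Then $w(H)$ contains an infinite arithmetic progression.
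\end{lem}

Let $K\ge0$ bound $v(\delta_m')-v(\delta_m)$. Take a member $\gamma=x+\delta$ of the sequence for which, with $s=v(\delta)$ and $t=v(\delta')$,
\[
\min\bigl(2s-2,\,v(\delta'')\bigr)>t+pK+p .
\]
Consider the nonidentity elements $\eta=x+\eps$ of $H$ that satisfy
\begin{equation}\label{flat}
v(\eps)\ge2s,\qquad v(\eps^{(j)})>v(\eps)+jK\quad\text{for all $j\ge1$.}
\end{equation}
The condition is automatic for $j\ge p$, and $u_n$ is such an element for large $n$. Write $[\eta,\gamma]=x+\tilde\eps$. By (\ref{comm}), $\tilde\eps$ differs from $\delta\eps'-\delta'\eps$ by a series of valuation at least $v(\eps)+2s-2$. Differentiate $j$ times, with $0\le j<p$. The terms involving a second or higher derivative of $\delta$ have valuation at least $v(\eps)+v(\delta'')-p$, so
\[
\tilde\eps^{(j)}=\delta\eps^{(j+1)}+(j-1)\delta'\eps^{(j)}+R_j,\qquad v(R_j)>v(\eps)+t+pK .
\]
Since $s+K\ge t$, the case $j=0$ gives $v(\tilde\eps)=v(\eps)+t$, and the other cases show that $\tilde\eps$ again satisfies (\ref{flat}). Iteration proves the lemma.

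\medskip
To prove Proposition \ref{nonconst}, suppose first that $g''\ne0$ for some $g\in H$. Put $\chi=1/g'$, and choose $i\ge0$ with $\chi^{(i+1)}\ne0$ and $\chi^{(i+2)}=0$. For large $n$, put $\eta_0=g^{-1}\circ u_{n+1}\circ g$ and $\eta_{l+1}=[\eta_l,u_n]$. If $v(\eps)\ge eq^{n+1}$, then (\ref{comm}) gives
\[
[x+\eps,u_n]\equiv x+Y_n\eps'\pmod{x^{v(\eps)+(e+1)q^n-1}}.
\]
By induction on $l\le i$, it follows that
\[
\eta_l=x+Y_{n+1}Y_n^l\bigl(\chi^{(l)}+O(x^{q^n-l})\bigr).
\]
As $n$ grows, the series $\eta_i$ satisfy the hypotheses of Lemma \ref{cone}.

There remains the case in which $g''=0$ for every $g\in H$. Let $a$ be the largest power of $p$ such that $g'\in k[[x^a]]$ for all $g\in H$. Then $a\ge p$. Write $D=D_a$.

\begin{lem}\label{gamma}\slshape
In this case some $\gamma\in H$ satisfies $v(\gamma'-1)<a(w(\gamma)-1)$.
\end{lem}

Take any $g\in H$ with $Dg'\ne0$, and put $\ell=Dg'/g'$. Then $D\ell\ne0$, since otherwise $0=D^pg'=\ell^pg'$. The commutator $c=[g,u_n]$ satisfies
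\[
c\equiv x+Y_n(1-1/g')\pmod{x^{(e+1)q^n}}.
\]
Differentiating $u_n\circ g\circ c=g\circ u_n$ gives $c'=(g'\circ u_n)/(g'\circ c)$. So by (\ref{taylor}),
\[
c'\equiv1+(Y_n/g')^a\,\ell\pmod{x^{a(e+1)q^n}}.
\]
The factor $(Y_n/g')^a$ lies in $k[[x^{pa}]]$, and is killed by $D$. For large $n$ we obtain
\begin{gather*}
w(c)=eq^n+v(g'-1),\\
v(c'-1)=aeq^n+v(Dg'),\qquad v(Dc')=aeq^n+v(D\ell).
\end{gather*}
Since $a>1$, we can fix $n$ so that $v(Dc')<a(v(c'-1)-1)$. Apply the first two formulas again, with $c$ in place of $g$. They show that $\gamma=[c,u_m]$ has the required property for large $m$.

\medskip
We finish by applying Lemma \ref{cone} to the $p$-power iterates of this $\gamma$. Put $i=w(\gamma)-1$ and $t=v(\gamma'-1)$, so that $i\le t<ai$. Let $f_0=x$ and $f_{j+1}=f_j\circ\gamma-f_j$. Each $f_j$ is a linear combination of iterates of $\gamma$, so $f_j'\in k[[x^a]]$; moreover $f_p=\gamma^{\circ p}-x$. In the equation
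\[
f_{j+1}'=(\gamma'-1)(f_j'\circ\gamma)+(f_j'\circ\gamma-f_j'),
\]
the first term has smaller valuation than the second, by (\ref{taylor}). Hence $v(f_j')=jt$. Also $f_j^{[l]}=0$ for $2\le l<p$, so that
\[
v(f_{j+1})\ge\min\bigl(i+1+jt,\ v(f_j)+pi\bigr).
\]
By induction, $v(f_j)\ge i+1+(j-1)\min(t,pi)$ for $j\ge1$. The numbers $i_1,t_1$ attached to $\gamma^{\circ p}$ therefore satisfy
\[
t_1=pt,\qquad i_1\ge i+(p-1)\min(t,pi)\ge pi .
\]
Thus the ratio $t/i$ does not increase, and the argument can be repeated. As long as $t>pi$, each step multiplies this ratio by at most $p/(p^2-p+1)<1$. From some point on, then, $t\le pi$, and in that range $t_1-i_1\le t-i$. So $t-i$ stays bounded. The second derivatives of the series $\gamma^{\circ p^m}$ vanish, and Lemma \ref{cone} completes the proof of Proposition \ref{nonconst}.

\section{Groups in which every derivative is constant}

The last case of Theorem \ref{gaps} is that $h>1$ and $g'=1$ for every $g\in H$. Now $\rho(g)\eps=\eps\circ g$. Write $S=w(H)$. The first lemma says that a level not divisible by a high power of $p$ is followed by a distorted copy of an initial part of $S$.

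\begin{defn}\normalfont
For an integer $K\ge1$, a \textsl{$K$-polygon} is a function on $[0,\infty)$ that is the minimum of finitely many affine functions with slopes in $[1,K]$.
\end{defn}

Such a function is continuous, increasing, and concave.

\begin{lem}\label{unary}\slshape
Let $s\in S$ with $\pi(s)\le K$. There is a $K$-polygon $\Phi$ with $\Phi(1)=s$ such that, with at most $K$ exceptions, every $t\in S$ with $\Phi(t)<2s-1$ has $\Phi(t)\in S$.
\end{lem}

Take $\eta=x+\eps\in H$ of level $s$, and put
\[
\Phi(t)=\min_{1\le j\le K}\bigl(v(\eps^{[j]})+jt\bigr).
\]
We have $v(\eps^{[j]})\ge s-j$, with equality for $j=\pi(s)$ because $\binom{s}{\pi(s)}$ is prime to $p$. So $\Phi(1)=s$, and for $t>1$ every index $j>K$ gives a value greater than $\Phi(t)$. Let $\xi=x+\delta\in H$ have level $t$. Unless $t$ is one of the fewer than $K$ corners of $\Phi$, the sum $\eps\circ\xi-\eps=\sum_{j\ge1}\eps^{[j]}\delta^j$ has a single term of least valuation $\Phi(t)$. By (\ref{comm}), $[\eta,\xi]$ then has level $\Phi(t)$, provided that $\Phi(t)<2s-1$.

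\medskip
To use this twice in succession, we need control of $\pi$ on the levels produced the first time. We get it by starting from elements of a restricted shape. In what follows, a \emph{family} is a sequence indexed by all large integers $N$, and ``bounded'' means bounded independently of $N$.

\begin{defn}\normalfont
A family $(\phi_N)$ of series is \textsl{moderate} if there are a finite-dimensional subspace $V\subset k[[x]]$ and an integer $C$ such that, for each large $N$,
\begin{equation}\label{mod}
\phi_N\equiv\sum_{0\le j<C}x^{jQ}f_j\pmod{x^N},
\end{equation}
where the $f_j\in V$ and the power $Q\ge N/C$ of $p$ may depend on $N$. We write $\scrH$ for the set of moderate families $(\eta_N)$ of elements of $H$ with $N/w(\eta_N)$ bounded. Such a family is \textsl{good} if $\limsup w(\eta_N)/N<1$ and $\pi(w(\eta_N))$ is bounded.
\end{defn}

A family whose terms are chosen from among finitely many members of $\scrH$ is again in $\scrH$.

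\begin{lem}\label{group}\slshape
The set $\scrH$ is closed under composition, inversion, and conjugation by fixed elements of $H$. If $n=n(N)$ is such that $N/q^n$ is bounded, then $(\sigma_{n,i})\in\scrH$ for each fixed $i$.
\end{lem}

Condition (\ref{mod}) says that, modulo $x^N$, the series $\phi_N$ is a linear combination of elements of $V$ with coefficients in $k[[x^Q]]$. Hence moderate families form a ring, which contains the constant families. Substitution preserves $k[[x^Q]]$, so $(\phi_N\circ g)$ is moderate for fixed $g\in H$ whenever $(\phi_N)$ is.

Let $(\eta_N)=(x+\eps_N)\in\scrH$. For a fixed series $f$, the sum $f\circ\eta_N=\sum f^{[j]}\eps_N^j$ has boundedly many terms modulo $x^N$, and so is moderate. Applying this to a basis of $V$, we see that $(\phi_N\circ\eta_N)$ is moderate too. This gives closure under composition and conjugation. By (\ref{add}) there is a fixed $r$ with $\eta_N^{\circ p^r}\equiv x\pmod{x^N}$, which gives closure under inversion.

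Finally, if $N/q^n$ is bounded, then modulo $x^N$ the series $u_n=G(x,y_n)$ is a fixed polynomial over $k[[x]]$ in $y_n\in k[[x^{q^n}]]$. So $(u_n)\in\scrH$, and $(\sigma_{n,i})$ is obtained from it by the operations just considered.

\begin{lem}\label{twins}\slshape
Let $V\subset k[[x]]$ be finite-dimensional, let $m$ be sufficiently large, and put $Af=f\circ u_m-f$. For every nonconstant $f\in V$, the series $Af$ and $A^2f$ are nonconstant, the numbers $a(Af)$ and $a(A^2f)$ have a common value $a$, and
\[
v(D_aAf)<v(D_aA^2f).
\]
For fixed $m$, both $a$ and these valuations are bounded as $f$ varies.
\end{lem}

Define linear operators $L_j$ by $f(x+_Gy)=\sum(L_jf)y^j$. If $L_jf$ is constant for every $j\ge1$, then $f_0=f-f(0)$ is a homomorphism from $G$ to the additive group. In that case $f_0(x^q)=pf_0=0$, and $f$ is constant. The descending chain of subspaces
\[
V_J=\{f\in V: L_jf\in k[[x^{p^J}]]\text{ for }1\le j\le J\}
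\]
therefore reaches $V\cap k$ at some index $J$. Put $P=p^J$, and let a bar denote the deletion of all terms of degree divisible by $P$. If $q^m\ge P$, then
\[
\overline{Af}=\sum_{j\ge1}y_m^j\,\overline{L_jf}.
\]
For nonconstant $f\in V$, the first nonzero term has $j\le J$. By Observation \ref{fd}, once $m$ is large in terms of $V$ alone, this term has smaller valuation than all later ones. So $\overline{Af}\ne0$, and $a=a(Af)<P\le v(y_m)\le v(Af)$.

It follows that $D_aAf$ is nonzero and has no constant term. Since $u_m'=1$, we have $D_aA^2f=A(D_aAf)$, which is therefore nonzero and of greater valuation. The bounds come from Observation \ref{fd}, applied to the spaces $D_a(A^2V\cap k[[x^a]])$ with $a<P$.

\begin{lem}\label{binary}\slshape
Let $(\eta_N)$ be a good family. There are an integer $K$ and two families $(\eta_{N,1})$ and $(\eta_{N,2})$ in $\scrH$ with the following property. For each large $N$, writing $s=w(\eta_N)$, there are a $K$-polygon $\Phi$ with $|\Phi(0)-s|\le K$ and a set of at most $K$ exceptional integers, such that if $\xi\in H$ has nonexceptional level $t$ and
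\[
\Phi(t)<\min(N,2s)-K,
\]
then one of the commutators $[\eta_{N,i},\xi]$ has a level $s_1$ satisfying
\[
|s_1-\Phi(t)|\le K,\qquad \pi(s_1)\le K .
\]
\end{lem}

Expand $\eta_N-x$ as in (\ref{mod}), and let $j_0$ be the first index with $f_{j_0}\ne0$. For large $N$ we have $s<N$, and Observation \ref{fd} gives $s=j_0Q+v(f_{j_0})$ with $v(f_{j_0})$ bounded. Since $\pi(s)$ is bounded and $Q\to\infty$, the series $f_{j_0}$ is nonconstant.

Fix $m$ as in Lemma \ref{twins}, with also $w(u_m)\ge C$. Put $\eta_{N,1}=[\eta_N,u_m]$ and $\eta_{N,2}=[\eta_{N,1},u_m]$. These families lie in $\scrH$ by Lemma \ref{group}. Substitution of a series of level at least $C$ fixes $x^Q$ modulo $x^N$. So for $t\ge C$ and $i=1,2$, (\ref{comm}) yields
\[
[\eta_{N,i},\xi]-x\equiv\sum_jx^{jQ}\bigl((A^if_j)\circ\xi-A^if_j\bigr)\pmod{x^{\min(N,2s-1)}}.
\]
Only the nonconstant $f_j$ contribute. By Lemma \ref{twins} and (\ref{exact}), once $t$ exceeds a fixed bound, the $j$-th term has valuation $jQ+a_jt+d_{j,i}$. Here $a_j$ and $d_{j,i}$ are bounded and independent of $\xi$, and $d_{j,1}<d_{j,2}$. Put
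\[
\Phi_i(t)=\min_j\,(jQ+a_jt+d_{j,i}),\qquad\Phi=\Phi_1 .
\]
Then $\Phi_2-\Phi_1$ is positive and bounded, and $\Phi(0)=j_0Q+d_{j_0,1}$ is at bounded distance from $s$.

Because $Q$ is large, the affine functions in either minimum are distinct, so two of them agree at no more than one point. Declare these points exceptional, along with the small values of $t$ excluded above. For $K$ large enough and $t$ as in the statement, the two commutators have levels exactly $\Phi_1(t)$ and $\Phi_2(t)$. These are distinct integers at distance at most $K$, so they cannot both be divisible by a power of $p$ exceeding $K$. This proves the lemma.

\begin{lem}\label{dense}\slshape
For every $\beta<1$ there is a good family with $w(\eta_N)\ge\beta N$ for all large $N$.
\end{lem}

Start with $\eta_N=\sigma_n$, where $n$ is the largest integer with $bq^n\le N/2$. By (\ref{levels}) and Lemma \ref{group} this family is good, and its levels are at least $N/(2q)$.

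Given any good family, apply Lemma \ref{binary}, and put $d=\frac12\min(s,N-s)$. Then $N/d$ is bounded and $\min(N,2s)=s+2d$. Let $n$ now be the largest integer with $\Phi(bq^n)-\Phi(0)\le d$. Concavity gives
\[
d/q<\Phi(bq^n)-\Phi(0)\le Kbq^n,
\]
so $N/q^n$ is bounded. For large $N$, the series $\sigma_{n,0},\dots,\sigma_{n,K}$ have the distinct levels $bq^n+c_i$. One of these is nonexceptional, and we take the corresponding series as $\xi$. The commutators provided by Lemma \ref{binary} form a family in $\scrH$ whose levels satisfy
\[
s+d/q-O(1)\le s_1\le s+d+O(1),\qquad\pi(s_1)\le K .
\]
Since $s+d\le(N+s)/2$, the new family is good. For large $N$ its level exceeds $s$ by at least $\min(s,N-s)/(3q)$.

Thus the level increases at each step, and as long as it is below $\beta N$ it increases by at least $N\min\bigl(1/(2q),1-\beta\bigr)/(3q)$. A number of steps depending only on $q$ and $\beta$ gives the family we want.

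\medskip
We can now finish the proof of Theorem \ref{gaps}. For real $X\ge0$, let $\Delta(X)$ be the least positive integer $d$ such that $(t-d,t]$ meets $S\cup\{0\}$ for every real $t\in[0,X]$. This function is nondecreasing, and $\Delta(X)=o(X)$ by Lemma \ref{dense}. If $(K+1)\Delta(X)\le t\le X$, then $(t-(K+1)\Delta(X),t]$ contains at least $K+1$ elements of $S$, and hence one outside any given set of $K$ exceptions.

Fix a good family with $s=w(\eta_N)\ge2N/3$, and take $K$ and $\Phi$ from Lemma \ref{binary}. For large $N$, define $t_1$ by $\Phi(t_1)=N-K-1$. Then $t_1\le N$, and $t_1\ge(N-s-2K-1)/K$, which exceeds $(K+1)\Delta(N)$ for large $N$. So there is a nonexceptional $t\in S$ with $t_1-(K+1)\Delta(N)<t\le t_1$. It produces $s_1\in S$ with
\[
N-C_1\Delta(N)\le s_1<N,\qquad\pi(s_1)\le K,
\]
where $C_1$ does not depend on $N$. In particular $N<2s_1-1$ for large $N$.

Next let $\Psi$ be the $K$-polygon that Lemma \ref{unary} attaches to $s_1$, and define $t_2$ by $\Psi(t_2)=N$. Then
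\[
1\le t_2\le1+N-s_1\le X,\qquad\text{where }X=(C_1+1)\Delta(N).
\]
If $t_2<(K+1)\Delta(X)$, then $N-s_1\le Kt_2<K(K+1)\Delta(X)$. Otherwise there is a nonexceptional $t\in S$ with $t_2-(K+1)\Delta(X)<t\le t_2$, and $\Psi(t)\in S$. In both cases $S$ meets the interval $(N-K(K+1)\Delta(X),N]$.

The length of this interval is nondecreasing in $N$. Hence there is a constant $C$ such that
\[
\Delta(N)\le C\,\Delta\bigl(C\Delta(N)\bigr)
\]
for all $N$. If $\Delta(N)$ tended to infinity, the right side would be $o(\Delta(N))$, which is impossible. So $\Delta$ is bounded, and Theorem \ref{gaps} is proved.

We do not know whether $w(H)$ always contains an infinite arithmetic progression, as it does in Proposition \ref{nonconst}.

\section{Nonexistence of laws}

In this section the height is again arbitrary.

\begin{thm}\label{free}\slshape
Under the hypotheses of Theorem \ref{gaps}, suppose that $H\not\subset\Aut(G)$. Then the closure of $H$ contains a nonabelian free group that meets $\Aut(G)$ trivially. In particular, $H$ satisfies no nontrivial group law.
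\end{thm}

We show that a generic pair of elements is free, in the spirit of the theorems of Epstein \cite{epstein} for Lie groups and Szegedy \cite{szegedy} for the whole Nottingham group. The first lemma is a form of the principle about power series on which \cite{chai} rests. We write $\bZ=(Z_1,\dots,Z_r)$; powers, $G$-sums, and endomorphisms act on tuples coordinatewise.

\begin{lem}\label{chai}\slshape
Let $\Psi\in k[[x,\bZ]]$ and $\bz\in(xk[[x]])^r$. If $q^{-n}v\bigl(\Psi(x,\bz(x)^{q^n})\bigr)\to\infty$, then $\Psi(x,\bz(T))=0$ in $k[[x,T]]$.
\end{lem}

In multi-index notation, write $\Psi=\sum_I\Psi_I(x)\bZ^I$ and $\bz(T)^I=\sum_id_{i,I}T^i$. Then
\[
\Psi(x,\bz(x)^{q^n})=\sum_ix^{iq^n}F_{i,n},\qquad F_{i,n}=\sum_{|I|\le i}d_{i,I}^{\,q^n}\Psi_I .
\]
For fixed $i$, the nonzero $F_{i,n}$ have bounded valuation, by Observation \ref{fd}. Induction on $i$ then shows that $F_{i,n}=0$ for all large $n$. Let $M_n$ be the span of the vectors $(d_{i,I}^{\,q^l})_{|I|\le i}$ with $l\ge n$. The space $M_{n+1}$ lies in $M_n$, and has the same dimension because it is the image of $M_n$ under the $q$-th power map. So all the $M_n$ coincide. Hence $F_{i,0}=0$ for every $i$, which is the assertion.

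\begin{lem}\label{indep}\slshape
Let $P_1,\dots,P_r\in k[[x]]^\circ$, with $P_1\circ P_j^{-1}\notin\Aut(G)$ for $j>1$. Let $f,\mu_1,\dots,\mu_r\in k[[x]]$, with $f$ nonconstant and $\mu_1\ne0$. Then for some iterate $\gamma$ of $u$,
\[
\sum_j\mu_j\cdot(f\circ\gamma\circ P_j)\ne0 .
\]
\end{lem}

Suppose not. Put $\Psi(x,\bZ)=\sum_j\mu_j f(P_j+_GZ_j)$ and $\bz=(\alpha\circ P_j)_j$, where $u=\exp\alpha$. For every integer $m\ge0$ we have $\exp(mp^n\alpha)\equiv1+p^nm\alpha$ modulo $p^{2n}\E$. Our supposition therefore gives
\[
v\bigl(\Psi(x,([m]_G\bz(x))^{q^n})\bigr)\ge q^{2n},
\]
and Lemma \ref{chai} shows that $\Psi(x,[m]_G\bz(T))=0$. So the coefficient of each power of $x$ in $\Psi$ lies in
\[
J=\{F\in k[[\bZ]]: F([m]_G\bz(x))=0\text{ for all }m\ge0\}.
\]
If $F\in J$, then $F([m]_G\bz(x)+_G\bz(x)^{q^n})=F([m+p^n]_G\bz(x))=0$ for all $m$ and $n$. By Lemma \ref{chai} again, the coefficient of each power of $T$ in $F(\bZ+_G\bz(T))$ lies in $J$. Induction on $l$ now shows that every element of $J$ vanishes at $\bz(T_1)+_G\dots+_G\bz(T_l)$. Thus
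\begin{equation}\label{sums}
\Psi\bigl(x,\bz(T_1)+_G\dots+_G\bz(T_l)\bigr)=0\qquad\text{for all $l\ge0$.}
\end{equation}

For each $j>1$ take two new variables $X_j,\tilde X_j$, and put
\[
\bt_j=\bz\bigl(P_j^{-1}(X_j)\bigr)+_G\bz\bigl(P_j^{-1}(\tilde X_j)\bigr)+_G\bz\bigl(P_j^{-1}(-_GX_j-_G\tilde X_j)\bigr).
\]
The $j$-th coordinate of $\bt_j$ is zero. With $R=P_1\circ P_j^{-1}$, the first coordinate is
\[
\tau_j=\alpha\bigl(R(X_j)+_GR(\tilde X_j)+_GR(-_GX_j-_G\tilde X_j)\bigr).
\]
This is nonzero: otherwise, setting $\tilde X_j=0$ would show that $R$ commutes with $[-1]_G$, and then $R$ would be an automorphism.

By (\ref{sums}), $\Psi(x,\cdot)$ vanishes at the $G$-sum of the $\bt_j$ over any subset $I$ of $\{2,\dots,r\}$. Add these equations with signs $(-1)^{|I|}$. All summands of $\Psi$ except the first cancel. We are left with $\Theta(P_1,\tau_2,\dots,\tau_r)=0$, where
\[
\Theta(x,T_2,\dots,T_r)=\sum_I(-1)^{|I|}f(x+_GT_I)
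\]
and $T_I$ is the $G$-sum of the $T_j$ with $j\in I$. The series $P_1,\tau_2,\dots,\tau_r$ are nonzero, without constant term, and in disjoint sets of variables. Their lowest homogeneous parts are therefore algebraically independent, and so $\Theta=0$.

Now set every $T_j$ equal to $T$. If $L$ is the operator that substitutes $x+_GT$ for $x$, we get $(1-L)^{r-1}f=0$. For $p^l\ge r$ this implies $L^{p^l}f=f$, that is, $f(x+_GT^{q^l})=f(x)$. At $x=0$ this says that $f$ is constant, a contradiction that proves the lemma.

\medskip
We turn to Theorem \ref{free}. The commutator of any two elements in the closure of the group generated by $H$ and $u$ lies in the closure of $H$. Since the commutator subgroup of a nonabelian free group is again nonabelian and free, we may assume $(*)$. We may also assume that $H$ is closed.

For a nonempty reduced word $W$ in two letters, let $U_W$ be the set of pairs $(g_1,g_2)\in H^2$ with $W(g_1,g_2)\notin\Aut(G)$. It is open, because $\Aut(G)$ is closed. We show by induction on the length $r$ of $W$ that it is dense.

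Suppose that $W$ takes values in $\Aut(G)$ throughout a nonempty open set $\Omega$. By induction, we may choose $(g_1,g_2)\in\Omega$ at which no shorter nonempty reduced word takes a value in $\Aut(G)$. Write $W(g_1,g_2)=\ell_r\circ\dots\circ\ell_1$, each $\ell_j$ being a letter or the inverse of one. After renaming and inverting the letters, we may assume that $\ell_1$ is $g_1$. Put $P_j=\ell_j\circ\dots\circ\ell_1$. For $j>1$, the series $P_j\circ P_1^{-1}$ is the value of a shorter word, and so is not an automorphism.

Replacing $g_1$ by $\eta\circ g_1$ inserts $\eta^{\circ n_j}$ immediately to the left of $\ell_j$. Here $n_j=1$ if $\ell_j$ is the letter $g_1$, $n_j=-1$ if $\ell_{j+1}$ is its inverse, and $n_j=0$ otherwise. The first two cases exclude each other because $W$ is reduced, and $n_1=1$. Thus
\[
\zeta=W(g_1,g_2)^{-1}\circ W(\eta\circ g_1,g_2)
\]
is a composite of the series $P_j^{-1}\circ\eta^{\circ n_j}\circ P_j$. Take $\eta=\gamma^{-1}\circ\sigma_n\circ\gamma$, with $\gamma$ an iterate of $u$. By (\ref{module}) and (\ref{inv}),
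\begin{gather*}
\zeta\equiv x+\kappa_nx^{bq^n}\chi\pmod{x^{(b+1)q^n}},\\
\chi=\sum_jn_j\,\frac{\lambda\circ P_j}{P_j'}\,\bigl((\theta/\lambda)\circ\gamma\circ P_j\bigr).
\end{gather*}
By Lemma \ref{indep} we can choose $\gamma$ so that $\chi\ne0$. Since $\chi(0)=0$, for large $n$ the level $bq^n+v(\chi)$ of $\zeta$ is not a power of $p$. But for large $n$ the pair $(\eta\circ g_1,g_2)$ lies in $\Omega$, so $\zeta$ is an automorphism. This contradiction shows that $U_W$ is dense.

The space $H^2$ is complete, so by Baire's theorem some pair lies in every $U_W$. It freely generates a group that meets $\Aut(G)$ trivially. A law satisfied by a group is also satisfied by its closure, and the proof of Theorem \ref{free} is complete.

\end{document}
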